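\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assmpn}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\s{\sigma}
\def\p{\partial}
\def\L{\mathcal L}
\def\Hb{\overline H_0}
\def\ou{\overline u}
\def\uu{\underline u}

\begin{document}

\title{A short proof of large deviations for multi-scale jump-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the large deviation principle of Kumar and Popovic for the slow component of a fully coupled two time-scale jump-diffusion. One step of the Markov property and Fatou's lemma extract a sub- or super-eigenfunction of the fast Feynman--Kac operator from the moment generating function itself. The proof needs no approximate correctors, no viscosity theory for integro-differential equations and no large deviations for occupation measures. Exponential tightness follows as a corollary.
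\end{abstract}

\tableofcontents

\section{Introduction}

Stock prices with fast mean-reverting volatility, and protein levels regulated by rapidly switching genes, are modelled by a slow process with small noise coupled to a fast ergodic process. Both components may jump. Option prices at short maturity and switching rates between equilibria are then governed by the large deviations of the slow component.

For diffusions such results go back to Freidlin (\cite{FW98}, Chapter 7) and were extended by Veretennikov (\cite{Ver00}) and Puhalskii (\cite{Puh16}). Viscosity proofs are due to Feng and Kurtz (\cite{FK06}), Feng et al.\ (\cite{FFK12}), Bardi et al.\ (\cite{BCG}) and Ghilli (\cite{Ghi}). Budhiraja et al.\ (\cite{BDG18}) treat a fast process with finitely many states, and Kraaij and Schlottke (\cite{KS}) one with a compact state space. For fully coupled jump-diffusions with an unbounded fast variable, Kumar and Popovic (\cite{KP17}, Theorem 3) proved a large deviation principle, assuming the comparison principle for the limiting Hamilton--Jacobi equation. Popovic (\cite{Pop}) carried their argument over to Markov chains. We know of no other proof in this generality.

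The proof in \cite{KP17} is a form of Evans' perturbed test function method (\cite{Eva89}). It regards the logarithmic moment generating function as a viscosity solution of an integro-differential equation. An extension of Lemma 4.1 of \cite{FFK12} then gives limiting inequalities for two families of auxiliary Hamiltonians, indexed by smooth correctors. To show that the two families have a common value, one needs the arguments of Lemmas 11.35 and B.10 of \cite{FK06} and the uniform process-level lower bound of Donsker and Varadhan (\cite{DV83}). Exponential tightness requires a separate global estimate.

In this paper we prove the same theorem without these ingredients. At a point where a test function touches the limit, we normalize the moment generating function and run the process for one unit of fast time. By Fatou's lemma, the normalized functions have a relaxed limit which is a sub- or super-eigenfunction of the frozen Feynman--Kac operator. It is only semicontinuous, but this does no harm because it is never differentiated. The argument is local in the slow variable and allows the initial data to vary, and this gives exponential tightness in a few lines. Beyond textbook stochastic calculus (\cite{App09}) and the Feynman--Kac formula for bounded potentials, we quote only Bryc's theorem.

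Several of the tools are old. Relaxed limits are due to Barles and Perthame (\cite{BP88}), and the use of a Lyapunov function to confine the fast variable comes from \cite{FK06,FFK12}. Bounding a principal eigenvalue by positive sub- and supersolutions is the Collatz--Wielandt principle (see \cite{BNV94}). Our version of it reproves two inequalities of Donsker and Varadhan (\cite{DV75,DV75b}), one of them by an occupation measure argument in the style of \cite{DE97}. Stability under locally uniform convergence of the data appears in \cite{FK06,Kra}, where it is deduced from a compact containment or equicontinuity hypothesis. We use that implication in reverse.

\section{The two time-scale model}

For $0<\ep\le 1$ let $(X_\ep,Y_\ep)$ solve
\begin{subequations}\label{SDE}
\begin{align}
dX_{\ep,t}&=(b+\ep b_0)\,dt+\sqrt\ep\,\s\,dW^{(1)}_t+\ep\int k\,\tilde N^{(1)}_\ep(dz,dt),\label{X}\\
dY_{\ep,t}&=\frac{b_1}{\ep}\,dt+\frac{\s_1}{\sqrt\ep}\Big(\rho\,dW^{(1)}_t+\sqrt{1-\rho^2}\,dW^{(2)}_t\Big)+\int k_1\,\tilde N^{(2)}_\ep(dz,dt).\label{Y}
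\end{align}
\end{subequations}
The coefficients are evaluated at $(X_{\ep,t-},Y_{\ep,t-})$, and $k,k_1$ also depend on $z$. The $W^{(i)}$ are Brownian motions, and the $\tilde N^{(i)}_\ep$ are compensated Poisson random measures with intensities $\ep^{-1}\nu_i(dz)\,dt$, where the $\nu_i$ are L\'evy measures. The four noises are independent. For $x,p\in\R$, with coefficients evaluated at $(x,y)$, put
\begin{align*}
V(y;x,p)&:=bp+\tfrac12\s^2p^2+\int\big(e^{pk}-1-pk\big)\,\nu_1(dz),\\
\L_1^{x,p}f(y)&:=(b_1+\rho\s\s_1p)f'(y)+\tfrac12\s_1^2f''(y)+\int\big(f(y+k_1)-f(y)-k_1f'(y)\big)\,\nu_2(dz).
\end{align*}
Let $Y^{x,p}$ be the process with generator $\L_1^{x,p}$. We work under the four assumptions of \cite{KP17}.

\begin{assmpn}[Lipschitz condition]\label{A1}
The functions $b,b_0,b_1,\s,\s_1$ are Lipschitz on $\R^2$, as are the maps $(x,y)\mapsto k(x,y,\cdot)\in L^2(\nu_1)$ and $(x,y)\mapsto k_1(x,y,\cdot)\in L^2(\nu_2)$.
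\end{assmpn}

\begin{assmpn}[Growth condition]\label{A2}
These seven maps grow at most linearly, and $\inf_yV(y;x,p)>-\infty$ for all $x,p$.
\end{assmpn}

\begin{assmpn}[Ergodicity condition]\label{A3}
Each $Y^{x,p}$ is Feller continuous, and its transition probabilities at time $1$ have positive densities with respect to a reference measure $\alpha$.
\end{assmpn}

\begin{assmpn}[Lyapunov condition]\label{A4}
There is a function $\zeta\ge0$ in $C^2(\R)$ with compact level sets such that $\psi_p(x,y):=-e^{-\zeta}\L_1^{x,p}e^{\zeta}(y)$ satisfies, for every $\theta\in(0,1]$,
\[
\theta\psi_p-\big(|V|+|b_0p|+\s^2\big)\to\infty\qquad\text{as }|y|\to\infty,
\]
uniformly for $(x,p)$ in compact sets.
\end{assmpn}

\noindent In \cite{KP17} the last limit is required to be uniform over all $x\in\R$, which we do not need.

We make one convention explicit: \emph{the exponential integrals defining $V$ and $\psi_p$ are locally bounded in $(x,y)$ for each $p$.} This is tacit in \cite{KP17}, where both are handled as finite continuous functions (see the verification of Conditions 3.1 and 3.2 there).

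Two consequences will be used. First, $V$ is continuous in $y$. This follows from Assumption \ref{A1} and the Cauchy--Schwarz inequality, since $\Phi(r)=e^r-1-r$ satisfies
\[
|\Phi(r)-\Phi(r')|\le|r-r'|\big(|e^r-1|+|e^{r'}-1|\big),\qquad (e^r-1)^2\le\Phi(2r).
\]
Second, for every $p$ both $\psi_{\pm p}=\psi_0\mp p\rho\s\s_1\zeta'$ are positive when $|y|$ is large, so that $\rho\s\s_1\zeta'=o(\psi_0)$. Hence for each $p$, as $|y|\to\infty$ and locally uniformly in $x$,
\begin{equation}\label{small}
\psi_p\sim\psi_0\to\infty,\qquad |V(y;x,p)|+|b_0|+|\rho\s\s_1\zeta'|=o(\psi_0).
\end{equation}

\begin{rem}
Nothing below changes if the fast variable lives in a closed subset of $\R$. Assumption \ref{A1} is used only for continuity of the coefficients, for the strong Markov property, and in Lemma \ref{freeze}. It may therefore be replaced, as in \cite{KP17}, by continuity together with well-posedness of the equations, the frozen ones included. The Gronwall estimate in Lemma \ref{freeze} then gives way to the usual convergence in law of martingale problems and Skorokhod's representation.
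\end{rem}

\section{Large deviation principle}

Write $C_b$ for the bounded continuous functions on $\R$, and $BUC$ for the uniformly continuous ones among them. For $h\in C_b$ let
\[
u^h_\ep(t,x,y):=\ep\ln E\big[e^{h(X_{\ep,t})/\ep}\,\big|\,X_{\ep,0}=x,\ Y_{\ep,0}=y\big].
\]
The limiting Hamiltonian is given by the Donsker--Varadhan formula
\begin{equation}\label{Hbar}
\Hb(x,p):=\sup_{\mu}\Big(\int V(y;x,p)\,\mu(dy)-J(\mu;x,p)\Big),\qquad
J(\mu;x,p):=-\inf_{f\in D^{++}}\int\frac{\L_1^{x,p}f}{f}\,d\mu .
\end{equation}
Here $\mu$ runs over the probability measures with $J<\infty$, and $D^{++}$ consists of the functions with positive infimum in the domain of the generator of $Y^{x,p}$ on $C_b$.\footnote{If $P_s$ is the transition semigroup, then $f\in C_b$ is in the domain, with image $F\in C_b$, when $P_sf=f+\int_0^sP_rF\,dr$ for all $s$. The strong generator gives the same $J$, as one sees by replacing $f$ with $\delta^{-1}\int_0^\delta P_sf\,ds$.} Fix $T>0$ and consider the Cauchy problem
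\begin{equation}\label{HJ}
\p_tu=\Hb(x,\p_xu)\quad\text{in }(0,T]\times\R,\qquad u(0,\cdot)=h.
\end{equation}
A bounded upper semicontinuous function $u$ on $[0,T]\times\R$ is a \emph{subsolution} if $\p_t\phi\le\Hb(x,\p_x\phi)$ at every local maximum of $u-\phi$ in $(0,T]\times\R$, for all $\phi\in C^{1,2}$. \emph{Supersolutions} are defined symmetrically. The \emph{comparison principle} holds for $h$ if every subsolution with initial value $h$ lies below every supersolution with initial value $h$. The definition used in \cite{KP17} has fewer test functions, so the comparison principle assumed there implies this one.

Assumptions \ref{A1}--\ref{A4} are in force from now on. We prove the following statements.

\begin{lemma}\label{conv}
Suppose the comparison principle holds for $h\in C_b$. Then \eqref{HJ} has a unique bounded continuous viscosity solution $u_0^h$. If $\ep_n\to0$, and if $h_n\in C_b$ are uniformly bounded and converge to $h$ locally uniformly, then $u^{h_n}_{\ep_n}\to u^h_0$ locally uniformly on $[0,T]\times\R^2$.
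\end{lemma}

\begin{lemma}\label{tight}
Suppose the comparison principle holds for $h=0$. Then $\{X_{\ep,t}\}$ is exponentially tight as $\ep\to0$, for every $t\le T$ and every starting point $(x_0,y_0)$.
\end{lemma}

\begin{thm}[Kumar and Popovic]\label{LDP}
Suppose the comparison principle holds for every $h\in BUC$. Let $(X_{\ep,0},Y_{\ep,0})=(x_0,y_0)$ and $t\le T$. Then the laws of $X_{\ep,t}$ obey the large deviation principle as $\ep\to0$, with speed $1/\ep$ and good rate function
\begin{equation}\label{rate}
I(x,x_0,t)=\sup_{h\in BUC}\{h(x)-u^h_0(t,x_0)\}.
\end{equation}
\end{thm}

\begin{proof}
Bryc's theorem (\cite{DZ98}, Theorem 4.4.2) says that an exponentially tight family, for which $\Lambda(h):=\lim_{\ep\to0}\ep\ln Ee^{h(X_{\ep,t})/\ep}$ exists for all $h\in C_b$, obeys the principle with good rate function $\sup_{h\in C_b}\{h(x)-\Lambda(h)\}$.

Given $h\in C_b$, let $h^R(x):=h\big((-R)\vee x\wedge R\big)$, which is in $BUC$. By Lemma \ref{tight}, $P(|X_{\ep,t}|>R)=o(e^{-2\|h\|/\ep})$ for large $R$. Lemma \ref{conv} then shows that $\Lambda(h)$ exists and equals $u_0^{h^R}(t,x_0)$. Since $h^R(x)=h(x)$ for $R>|x|$, the supremum over $C_b$ equals \eqref{rate}.
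\end{proof}

\noindent The proof of Lemma \ref{conv} has three steps.
\begin{itemize}
\item Sub- and super-eigenfunctions of the Feynman--Kac operator bound $\Hb$ (Section \ref{sec:eig}).
\item Near a point of contact with a test function, the fast variable may be taken in a compact set (Section \ref{sec:loc}).
\item At such a point, Fatou's lemma produces a sub- or super-eigenfunction (Section \ref{sec:conv}).
\end{itemize}
Lemma \ref{tight} is deduced from Lemma \ref{conv} in Section \ref{sec:tight}.

\subsection{Bounds for the principal eigenvalue}\label{sec:eig}

Fix $x,p$ and abbreviate $Y=Y^{x,p}$, $L=\L_1^{x,p}$, $V=V(\cdot\,;x,p)$, $\psi=\psi_p(x,\cdot)$ and $J=J(\cdot\,;x,p)$. For a potential $U$ let
\[
P^U_sf(y):=E_y\big[e^{\int_0^sU(Y_r)\,dr}f(Y_s)\big],\qquad P_s:=P^0_s .
\]

\begin{lemma}\label{eig}
Let $\lambda\in\R$.
\begin{itemize}
\item[(a)] If $P^V_1g\ge e^\lambda g$ for a measurable $g\not\equiv0$ with $0\le g\le e^{\zeta}$, then $\lambda\le\Hb(x,p)$.
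\item[(b)] If $P^V_1g\le e^\lambda g$ for a lower semicontinuous $g\not\equiv\infty$ with values in $(0,\infty]$, then $\lambda\ge\Hb(x,p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $y$ with $g(y)>0$, and put $m(t):=P^V_t1(y)$ and $\kappa:=\limsup_{t\to\infty}t^{-1}\ln m(t)$. For $f=e^\zeta$ and for $f\in D^{++}$, the process $f(Y_t)\exp(-\int_0^t(Lf/f)(Y_s)\,ds)$ is a positive local martingale. Therefore
\begin{equation}\label{one}
P_t^{-Lf/f}1(y)\le f(y)/\inf f .
\end{equation}
For $f=e^\zeta$ the potential here is $\psi$. Both $V$ and $\psi-V$ are bounded below, so $m(t)$ and $\kappa$ are finite.

By \eqref{small}, $(L+V+1-\lambda)e^\zeta\le C$ for some $C\ge0$. It\^o's formula and Fatou's lemma give, for integers $n\ge1$,
\[
e^ng(y)\le e^{(1-\lambda)n}P^V_ne^\zeta(y)\le e^{\zeta(y)}+C\int_0^ne^{(1-\lambda)s}m(s)\,ds .
\]
If $\kappa<\lambda$ the right side is $o(e^n)$. Hence $\lambda\le\kappa$.

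Now let $\mu_t$ be the mean of $t^{-1}\int_0^t\delta_{Y_s}\,ds$ under the probability measure $m(t)^{-1}e^{\int_0^tV(Y_s)ds}\,dP_y$. By Jensen's inequality and \eqref{one},
\begin{equation}\label{jensen}
\int\Big(-\frac{Lf}{f}-V\Big)\,d\mu_t\le\frac1t\ln\frac{f(y)}{\inf f}-\frac1t\ln m(t).
\end{equation}
Taking $f=e^\zeta$ shows that $\sup_{t\ge1}\int(\psi-V)\,d\mu_t<\infty$. Since $1+|V|=o(\psi-V)$ at infinity, the family $\{\mu_t\}_{t\ge1}$ is tight and integrates $V$ uniformly. Choose $t_j\to\infty$ with $t_j^{-1}\ln m(t_j)\to\kappa$ and $\mu_{t_j}\to\mu$ weakly. For every $f\in D^{++}$, \eqref{jensen} yields $\kappa\le\int V\,d\mu+\int(Lf/f)\,d\mu$. Thus $\kappa\le\int V\,d\mu-J(\mu)\le\Hb(x,p)$.

\smallskip
(b) Fix $\mu$ with $J(\mu)<\infty$, and let $U:=V\wedge\ell\in C_b$, where $\ell>\lambda$. The Feynman--Kac semigroup $P^U_s$ has generator $L+U$, with the same domain as $L$. So for $f\in D^{++}$ the function $f_s:=P^U_sf$ is in $D^{++}$, and $\p_s\ln f_s=U+Lf_s/f_s$. Integrating over $s\in[0,1]$ and against $\mu$ gives
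\begin{equation}\label{DV}
\int U\,d\mu-J(\mu)\le\int\ln\frac{P^U_1f}{f}\,d\mu .
\end{equation}
This extends to all $f\in C_b$ with $\inf f>0$, by using $\delta^{-1}\int_0^\delta P_sf\,ds\in D^{++}$ and letting $\delta\to0$. By increasing limits it extends to bounded lower semicontinuous $f$ with $\inf f>0$. We apply it to $g_n:=g\wedge n+1/n$, for which
\[
P^U_1g_n\le(e^\lambda g)\wedge(e^\ell n)+e^\ell/n\le e^\ell g_n .
\]
Off the set $G:=\{g=\infty\}$, the first inequality gives $\limsup_nP^U_1g_n/g_n\le e^\lambda$. Since $P^V_1g$ is finite at some point, $P_11_G$ vanishes at that point, and hence everywhere by Assumption \ref{A3}. So on $G$ we have $P^U_1g_n/g_n\le e^\ell P_1(g_n/n)\to e^\ell P_11_G=0$. The integrands in \eqref{DV} are at most $\ell$, and Fatou's lemma gives $\int U\,d\mu-J(\mu)\le\lambda$. Let $\ell\to\infty$ and take the supremum over $\mu$.
\end{proof}

\subsection{Localization of the fast variable}\label{sec:loc}

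For $a=(t,x,y)\in[0,T]\times\R^2$, start \eqref{SDE} at $(x,y)$ and set $Z_s:=(t-s,X_{\ep,s},Y_{\ep,s})$ for $s\le t$. By the strong Markov property, for stopping times $\tau\le t$,
\begin{equation}\label{markov}
e^{u^h_\ep(a)/\ep}=E_a\big[e^{u^h_\ep(Z_\tau)/\ep}\big].
\end{equation}
Let $C_b^{1,2}$ be the set of $\phi(t,x)$ for which $\phi,\p_t\phi,\p_x\phi,\p^2_{xx}\phi$ are bounded and continuous, and write $\phi_\ep(t,x,y):=\phi(t,x)+\ep\zeta(y)/2$.

\begin{lemma}\label{ito}
Given $\phi\in C_b^{1,2}$ and $R>0$, there are $C\ge0$ and a compact set $K\subset\R$ such that
\begin{equation}\label{est}
E_a\exp\Big\{\frac2\ep\Big(\phi_\ep(Z_\tau)-\phi_\ep(a)-C\int_0^\tau1_K(Y_{\ep,s})\,ds\Big)\Big\}\le1
\end{equation}
for all $\ep\le1$, all $a$, and all stopping times $\tau\le t$ with $|X_{\ep,s}|\le R$ for $s<\tau$. For such $\tau$, for $v=\pm u^h_\ep$ and for any constant $c$,
\begin{equation}\label{max}
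(v-\phi_\ep)(Z_\tau)+C\int_0^\tau1_K(Y_{\ep,s})\,ds\le c\quad\text{a.s.}\qquad\Longrightarrow\qquad(v-\phi_\ep)(a)\le c .
\end{equation}
\end{lemma}

\begin{proof}
Put $f=2\phi$ and $\Delta=\ep^{-1}(f(t,x+\ep k)-f(t,x))$. By It\^o's formula, $\exp\{\ep^{-1}(2\phi_\ep(Z_s)-\int_0^sF(Z_r)\,dr)\}$ is a positive local martingale, where
\[
F=-f_t+(b+\ep b_0)f_x+\tfrac12\s^2(f_x^2+\ep f_{xx})+\int(e^\Delta-1-kf_x)\,\nu_1(dz)+\rho\s\s_1f_x\zeta'-\psi_0 .
\]
Let $q\ge1$ bound $|f_t|$, $|f_x|$ and $|f_{xx}|$. Then $|\Delta|\le q|k|$ and $|\Delta-kf_x|\le qk^2/2$, so
\[
e^\Delta-1-kf_x\le(e^{\Delta}+e^{-\Delta}-2)+qk^2/2\le2(e^{qk}+e^{-qk}-2).
\]
With $V_\pm=V(y;x,\pm q)$ we have $V_\pm\ge\pm qb$ and $V_++V_-=q^2\s^2+\int(e^{qk}+e^{-qk}-2)\,\nu_1(dz)$. Hence
\[
F\le q+3|V_+|+3|V_-|+q|b_0|+q|\rho\s\s_1\zeta'|-\psi_0 .
\]
By \eqref{small} and local boundedness, there are $C$ and $K$ such that the right side is at most $2C1_K(y)$ for $|x|\le R$. Optional stopping gives \eqref{est}.

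For either sign, $e^{v(a)/\ep}\le E_ae^{v(Z_\tau)/\ep}$, by \eqref{markov} and the convexity of $r\mapsto1/r$. By Jensen's inequality, \eqref{est} also holds with $1/\ep$ in place of $2/\ep$. These two facts give \eqref{max}.
\end{proof}

Let $\ep_n$ and $h_n$ be as in Lemma \ref{conv}, with $|h_n|\le M$. Put $u_n:=u^{h_n}_{\ep_n}$, so that $|u_n|\le M$. For the sequence $v_n=u_n$, and for the sequence $v_n=-u_n$, define
\[
v^*(t,x):=\limsup_{n\to\infty,\ (t',x')\to(t,x)}\ \sup_y\big\{v_n(t',x',y)-\ep_n\zeta(y)/2\big\}.
\]
This function is upper semicontinuous on $[0,T]\times\R$, and $|v^*|\le M$.

\begin{lemma}\label{contact}
Let $v_n=\pm u_n$.
\begin{itemize}
\item[(a)] $v^*(0,\cdot)\le\pm h$.
\item[(b)] Let $\phi\in C^{1,2}$, and let $v^*-\phi$ have a local maximum at $(\bar t,\bar x)$, with $\bar t>0$. One can pass to a subsequence, and replace $\phi$ by an element of $C^{1,2}_b$ with the same first derivatives at $(\bar t,\bar x)$, so that
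\[
v_n-\phi-c_n\le\ep_n\zeta/2\quad\text{everywhere},\qquad(v_n-\phi-c_n)(a_n)\ge-\ep_n,
\]
for some constants $c_n$, some $\bar y\in\R$ and some points $a_n\to(\bar t,\bar x,\bar y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\bar x$ and $\delta>0$, and let $R=|\bar x|+1$. Choose $\phi=\phi(x)\in C^2_b$ with $\phi\ge\pm h+\delta$ on $[-R,R]$, $\phi\ge M$ off $(-R,R)$, and $\phi(\bar x)\le\pm h(\bar x)+2\delta$. Let $\tau=t\wedge\inf\{s:|X_{\ep_n,s}|\ge R\}$. For large $n$ we have $v_n(Z_\tau)\le\phi(X_{\ep_n,\tau})$ from every starting point. So \eqref{max} gives $v_n-\phi_{\ep_n}\le Ct$, and $v^*(0,\bar x)\le\pm h(\bar x)+2\delta$.

(b) Add a constant and $|t-\bar t|^2+|x-\bar x|^2$ to $\phi$, and interpolate to the constant $M+1$ with a smooth cutoff. We may then assume that $\phi=v^*$ at $(\bar t,\bar x)$, that $\phi>v^*$ elsewhere, and that $\phi=M+1$ outside a bounded, relatively open set $B\subset(0,T]\times[-R,R]$.

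Let $c_n:=\sup(v_n-\phi_{\ep_n})$, the supremum being over $[0,T]\times\R^2$. By the definition of $v^*(\bar t,\bar x)$, we have $\liminf c_n\ge0$ along a subsequence. Apply \eqref{max} with $\tau$ the exit time of $Z$ from the open set $B\times K^c$. The integral vanishes, so $c_n$ is also the supremum over the complement of $B\times K^c$. Outside $B\times\R$ we have $v_n-\phi_{\ep_n}\le-1$. Hence for large $n$ there is $a_n\in B\times K$ with $(v_n-\phi_{\ep_n})(a_n)\ge c_n-\ep_n$. Along a further subsequence $a_n\to(t',x',\bar y)$. Then $(v^*-\phi)(t',x')\ge0$, which forces $(t',x')=(\bar t,\bar x)$.
\end{proof}

\subsection{Convergence to the viscosity solution}\label{sec:conv}

Over a time interval of length $\ep$ the slow variable is almost frozen. Given $(x,y)$, let $\eta$ solve \eqref{Y} with $\ep=1$, $X\equiv x$ and $\eta_0=y$, and let
\[
\xi_s:=\int_0^sb(x,\eta_r)\,dr+\int_0^s\s(x,\eta_r)\,dW^{(1)}_r+\int_0^s\!\!\int k(x,\eta_{r-},z)\,\tilde N^{(1)}_1(dz,dr).
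\]

\begin{lemma}\label{freeze}
Let $\ep_n\to0$, and start \eqref{SDE} at $(x_n,y_n)\to(x,y)$. The processes
\[
\xi^n_s:=\ep_n^{-1}(X_{\ep_n,\ep_ns}-x_n),\qquad\eta^n_s:=Y_{\ep_n,\ep_ns},\qquad 0\le s\le1,
\]
can be realized on one probability space so that a subsequence converges uniformly to $(\xi,\eta)$ almost surely. Moreover, for every $p$ and every measurable $g:\R\to[0,\infty]$,
\begin{equation}\label{girs}
E\big[e^{p\xi_1}g(\eta_1)\big]=P^V_1g(y).
\end{equation}
\end{lemma}

\begin{proof}
By scaling, $(\xi^n,\eta^n)$ solves the equations of $(\xi,\eta)$ with $x$ replaced by $x_n+\ep_n\xi^n$ and $b$ by $b+\ep_nb_0$. Drive all these systems by the same noises. Doob's and Gronwall's inequalities give
\[
E\sup_{s\le1}\big(|\xi^n_s-\xi_s|^2+|\eta^n_s-\eta_s|^2\big)=O\big(\ep_n^2+|x_n-x|^2+|y_n-y|^2\big),
\]
which proves the first claim.

The process $\mathcal E^{(p)}_s:=\exp(p\xi_s-\int_0^sV(\eta_r;x,p)\,dr)$ is the stochastic exponential of $\int p\s\,dW^{(1)}+\iint(e^{pk}-1)\,d\tilde N^{(1)}_1$. Let $\tau_j$ be the exit time of $\eta$ from $(-j,j)$. Up to time $1\wedge\tau_j$ we have $(\mathcal E^{(p)})^2\le C_j\,\mathcal E^{(2p)}$, so the stopped process is a martingale. Under the corresponding change of measure, $W^{(1)}$ acquires the drift $p\s$, while $W^{(2)}$ and $\tilde N^{(2)}_1$ are unaffected. Until $\tau_j$, then, $\eta$ solves the equation of $Y^{x,p}$, whose coefficients are locally Lipschitz. This proves \eqref{girs} with both sides restricted to paths that stay in $(-j,j)$ up to time $1$. Let $j\to\infty$ and use monotone convergence.
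\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{conv}]
Put $\ou:=u^*$ and $\uu:=-(-u)^*$. We show that $\ou$ is a subsolution and $\uu$ a supersolution. Suppose that $\ou-\phi$ has a local maximum, or that $\uu-\phi$ has a local minimum, at $(\bar t,\bar x)$ with $\bar t>0$. Let $\lambda=\p_t\phi(\bar t,\bar x)$ and $p=\p_x\phi(\bar t,\bar x)$, and let $P^V_1$ refer to $(\bar x,p)$.

Apply Lemma \ref{contact}(b) to $(u_n,\phi)$ in the first case and to $(-u_n,-\phi)$ in the second. For suitable constants $c_n$, the functions
\[
w_n:=\exp\{(u_n-\phi-c_n)/\ep_n\}
\]
then satisfy
\begin{align*}
w_n&\le e^{\zeta/2}, & w_n(a_n)&\ge e^{-1} &&\text{at a maximum,}\\
w_n&\ge e^{-\zeta/2}, & w_n(a_n)&\le e &&\text{at a minimum.}
\end{align*}
At a maximum, let $g(y)$ be the upper limit of $w_n(a)$ as $n\to\infty$ and $a\to(\bar t,\bar x,y)$. At a minimum, let $g(y)$ be the lower limit.

Fix $y$, and choose a subsequence and points $a'_n=(t_n,x_n,y_n)\to(\bar t,\bar x,y)$ with $w_n(a_n')\to g(y)$. Start $Z$ at $a'_n$ and let $\tau_n:=\ep_n\wedge\inf\{s:|X_{\ep_n,s}|\ge|\bar x|+1\}$. For large $n$ we have $\tau_n\le t_n$, and \eqref{markov} reads
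\begin{equation}\label{step}
w_n(a'_n)=E\big[D_n\,w_n(Z_{\tau_n})\big],\qquad D_n:=\exp\{(\phi(Z_{\tau_n})-\phi(a'_n))/\ep_n\}.
\end{equation}
By Lemma \ref{freeze}, along a further subsequence and almost surely, $\tau_n=\ep_n$ for all large $n$, and
\[
Z_{\tau_n}=(t_n-\ep_n,\ x_n+\ep_n\xi^n_1,\ \eta^n_1)\to(\bar t,\bar x,\eta_1),\qquad D_n\to e^{p\xi_1-\lambda}.
\]

\emph{At a minimum}, Fatou's lemma in \eqref{step}, followed by \eqref{girs}, gives
\[
g(y)\ge E\big[e^{p\xi_1-\lambda}g(\eta_1)\big]=e^{-\lambda}P^V_1g(y).
\]
Here $g$ is lower semicontinuous, $g\ge e^{-\zeta/2}$ and $g(\bar y)\le e$. By Lemma \ref{eig}(b), $\lambda\ge\Hb(\bar x,p)$.

\emph{At a maximum}, \eqref{est} and $\tau_n\le\ep_n$ give
\[
E\big[(D_nw_n(Z_{\tau_n}))^2\big]\le E\big[D_n^2e^{\zeta(Y_{\ep_n,\tau_n})}\big]\le e^{2C+\zeta(y_n)} .
\]
The integrands in \eqref{step} are therefore uniformly integrable, and the reverse Fatou lemma gives $g(y)\le e^{-\lambda}P^V_1g(y)$. Here $g$ is upper semicontinuous, $0\le g\le e^{\zeta/2}$ and $g(\bar y)\ge e^{-1}$. By Lemma \ref{eig}(a), $\lambda\le\Hb(\bar x,p)$.

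Finally, whenever $(t_n,x_n,y_n)\to(t,x,y)$, the definitions give
\[
\uu(t,x)\le\liminf_nu_n(t_n,x_n,y_n)\le\limsup_nu_n(t_n,x_n,y_n)\le\ou(t,x).
\]
With Lemma \ref{contact}(a), this shows that $\uu$ and $\ou$ both have initial value $h$. The comparison principle gives $\ou\le\uu$. So $u_0^h:=\ou=\uu$ is a continuous solution of \eqref{HJ}, unique by comparison, and $u_n\to u^h_0$ locally uniformly.
\end{proof}

\subsection{Exponential tightness}\label{sec:tight}

\begin{proof}[\bf Proof of Lemma \ref{tight}]
Suppose not. Then there are $M>0$ and $\ep_n\to0$ with $P(|X_{\ep_n,t}|>n+1)\ge e^{-M/\ep_n}$. For $h_n(x):=(M+1)\min\{1,(|x|-n)^+\}$ this gives $u^{h_n}_{\ep_n}(t,x_0,y_0)\ge1$. But $h_n\to0$ boundedly and locally uniformly, so $u^{h_n}_{\ep_n}\to u^0_0$ by Lemma \ref{conv}. Since $u^0_\ep\equiv0$, we have $u^0_0\equiv0$, a contradiction.
\end{proof}

\section{Example}

Local uniformity in Assumption \ref{A4} already matters for a mean-reverting slow variable. Take $\rho=0$, $b_0=0$, $\s=\s_1=1$ and
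\[
b=-x+\sin y,\qquad k=z\cos y,\qquad b_1=-y,\qquad k_1=z,
\]
with $\nu_1,\nu_2$ supported in $[-1,1]$. The fast process is of Ornstein--Uhlenbeck type with a Gaussian part, so it has a positive transition density. For bounded $p$ we have $V=-xp+O(1)$, and $\zeta(y)=\sqrt{1+y^2}$ gives $\psi_p=|y|+O(1)$. Thus Assumptions \ref{A1}--\ref{A4} hold. No choice of $\zeta$ makes the Lyapunov condition uniform over $x\in\R$, because $\psi_p$ does not depend on $x$ while $V$ is unbounded in $x$ for $p\ne0$.

Here $\Hb(x,p)=-xp+\Hb(0,p)$ with $\Hb(0,\cdot)$ continuous. The comparison principle follows by the usual doubling of variables with the penalty $\ln(1+x^2)$, and Theorem \ref{LDP} applies.

\end{document}
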